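\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\sC}{{\it C*}-}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bN}{{\mathbb N}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bS}{{\mathbb S}}
\newcommand{\bT}{{\mathbb T}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\ud}{{{\mathbb U}(d)}}
\newcommand{\sud}{{{\mathbb{SU}}(d)}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wa}{\widehat}
\newcommand{\mA}{\mathcal A}
\newcommand{\mB}{\mathcal B}
\newcommand{\mC}{\mathcal C}
\newcommand{\mD}{\mathcal D}
\newcommand{\mE}{\mathcal E}
\newcommand{\mF}{\mathcal F}
\newcommand{\mH}{\mathcal H}
\newcommand{\mO}{\mathcal O}
\newcommand{\mR}{\mathcal R}
\newcommand{\mV}{\mathcal V}
\newcommand{\soro}{{\mO_{\rho,\eps}}}
\newcommand{\rhors}{\rho^r,\rho^s}
\newcommand{\hrs}{H^r,H^s}
\newcommand{\ers}{\mE^r,\mE^s}
\newcommand{\mSUE}{{{\bf SU}\mE}}
\newcommand{\aod}{{{}^0\mO_d}}
\newcommand{\aok}{{{}^0\mO_K}}

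\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Weakly special endomorphisms,\\dilations\\and\\group duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Vasselli asserts that a weakly special endomorphism of a \sC algebra carries dual actions of special unitary groups of vector bundles, and that its symmetry intertwiners generate a continuous bundle of fixed-point subalgebras of the Cuntz algebra $\mO_d$. We give a short proof which does not assume Doplicher--Roberts duality or any result on crossed products. A Stinespring dilation provides morphisms from each fibre into $\mO_d$. The Stone--Weierstrass theorem shows that they form a single orbit and identifies their range. Continuity of the bundle follows from compactness of the set of all these morphisms.

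\bigskip

\noindent {\em AMS Subj. Class.:} 46L05, 46L08, 22D35.

\noindent {\em Keywords:} Cuntz algebras; Stinespring dilation; Group duality; \sC algebra bundles.
\end{abstract}

\section{Introduction.}
\label{intro}

Let $\rho$ be a unital endomorphism of a unital \sC algebra $\mA$. The powers $\iota=\rho^0,\rho,\rho^2,\ldots$ are the objects of a tensor \sC category $\wa\rho$, with arrows
\[
(\rhors):=\{t\in\mA : t\rho^r(a)=\rho^s(a)t,\ a\in\mA\}
\]
and tensor product $t\times t':=t\rho^r(t')$, $t\in(\rhors)$. When $\mA$ has trivial centre, Doplicher and Roberts showed that a symmetry and a determinant suffice to identify $\wa\rho$ with the category of tensor powers of a representation of a compact Lie group (\cite{DR87,DR89A}). For an arbitrary centre, Vasselli works in \cite{Vas2} with the following versions of these two structures.

We write $\bP_\infty=\bigcup_n\bP_n$ for the group of finite permutations of $\{1,2,\ldots\}$, and $\bS$ for its shift endomorphism, which takes the transposition $(n\ \,n{+}1)$ to $(n{+}1\ \,n{+}2)$.

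\begin{defn}
A {\bf weak permutation symmetry} of $\rho$ is a unitary representation $p\mapsto\eps(p)$ of $\bP_\infty$ in $\mA$ with $\eps(\bS p)=\rho(\eps(p))$ and $\eps(\bP_n)\subset(\rho^n,\rho^n)$. Put $\eps:=\eps((1\,2))$, $\eps(0,1):=1$ and $\eps(r,1):=\eps\rho(\eps)\cdots\rho^{r-1}(\eps)$. The spaces of {\bf symmetry intertwiners} are
\[
(\rhors)_\eps:=\{t\in(\rhors):\rho(t)=\eps(s,1)\,t\,\eps(r,1)^*\}\ ,
\]
and $\soro$ is the \sC algebra that they generate.
\end{defn}

In particular $(\iota,\iota)_\eps$ is the algebra of central elements fixed by $\rho$. Its spectrum, called $X^\rho$ in \cite{Vas2}, will be denoted by $X$. Given an integer $d>1$, we put
\[
\lambda:=(-1)^{d-1}d^{-1}\ ,\qquad e:=\frac1{d!}\sum_{p\in\bP_d}{\rm sign}(p)\,p\ \in\bC\bP_d\ .
\]

\begin{defn}
\label{def_ws}
An endomorphism $\rho$ with weak permutation symmetry is {\bf weakly special}, of class $d\oplus c_1(\rho)$, if there is a Hilbert $C(X)$-module $\mR\subset(\iota,\rho^d)_\eps$, isomorphic to the module of sections of a line bundle with Chern class $c_1(\rho)\in H^2(X,\bZ)$, such that
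\[
R^*\rho(R')=\lambda R^*R'\quad(R,R'\in\mR)\ ,\qquad
\overline{\rm span}\ \mR\mR^*=C(X)\,\eps(e)\ .
\]
\end{defn}

The main theorem of \cite{Vas2} (Thm.5.1 there, and Thm.\ref{main} below) says that such a $\rho$ carries a dual $\mSUE$-action for each vector bundle $\mE\to X$ of rank $d$ and first Chern class $c_1(\rho)$, and that $\soro$ is a continuous bundle with fibres $\mO_{G^x}$, $G^x\subseteq\sud$. The original proof constructs a crossed product of $\mA$ by the dual of the noncompact group $\mSUE$, obtains its norm from the Doplicher--Roberts crossed products of the fibres, and then studies equivariant vector bundles over the spectrum of its centre. A later approach starts from the continuity of the spaces of arrows in a category with conjugates (\cite{Zit,Vas3}; see also \cite{Vas4}), and identifies the fibres by the duality theorem of \cite{DR89}. The work is then done by that theorem, whose simplified proof by M\"uger (\cite{Mug}) goes through Deligne's construction of a fibre functor (\cite{Del}).

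Here the fibres are identified directly. Besides textbook facts on \sC algebras and vector bundles, we use only the simplicity of $\mO_d$ and Schur--Weyl duality. The main saving is in Prop.\ref{dilation}. In \cite{DR89A,Vas2} one defines a product and an involution on a balanced tensor product, verifies that they are consistent, and finds a \sC norm. We represent $\mO_d$ first, by Stinespring's construction, and then let the given algebra act on the same Hilbert space by one formula. The same orbit argument then yields the groups, their uniqueness, the norms of the fibres and continuity.

Several ingredients are borrowed, although we prove them. Lemma \ref{mu} is due to Doplicher and Roberts (\cite[\S 4]{DR87}), and its first step is the left inverse computation of \cite{DHR}. Lemma \ref{frob} is Frobenius reciprocity. Prop.\ref{dilation} combines \cite{Sti} with Arveson's method for lifting commutants (\cite[\S 1.3]{Arv}); what it produces is a representation of the crossed product of \cite{DR89A}. The central elements of Lemma \ref{central}, and the description of the group as a stabilizer, come from \cite{DR89A} and are used in \cite{Vas2}. The functions in Prop.\ref{orbit} are those of classical Tannaka--Krein theory, and span the ergodic algebra studied abstractly in \cite{PR}. Finally, the space of morphisms into $\mO_d$ appears in \cite[\S 3]{Vas4} for the algebras $\mO_G$, where its homogeneity is deduced from \cite{DR89}.

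\

Section \ref{key} fixes the notation. In Section \ref{sec_dil} we construct the dual $\sud$-action on a fibre of $\soro$, and dilate it. In Section \ref{sec_frames} we identify the fibre with a fixed-point algebra. In Section \ref{sec_main} we let the base point vary and prove the theorem.

\section{Keywords.}
\label{key}

Morphisms of *-algebras are unital and preserve the involution.

\subsection{The Cuntz algebra.}

The Cuntz algebra $\mO_d$ is the universal \sC algebra generated by $\psi_1,\ldots,\psi_d$ with $\psi_i^*\psi_j=\delta_{ij}$, $\sum_i\psi_i\psi_i^*=1$. It is simple (\cite{Cun}). Let $H:={\rm span}\{\psi_i\}$. The products $\psi_L:=\psi_{l_1}\cdots\psi_{l_r}$ form an orthonormal basis of a copy $H^r$ of $H^{\otimes r}$, with scalar product $\xi^*\eta$. The space $(\hrs):={\rm span}\,H^s(H^r)^*$ is identified with that of linear maps $H^r\to H^s$, and the inclusion $(\hrs)\subset(H^{r+1},H^{s+1})$ is $a\mapsto a\otimes1$. These spaces span a dense *-algebra $\aod$.

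Let $\sigma(a):=\sum_i\psi_ia\psi_i^*$, and let $\theta(p)\in(H^n,H^n)$, $p\in\bP_n$, permute the tensor factors. Then $\theta$ is a weak permutation symmetry of $\sigma$, and
\begin{equation}
\label{inner}
\xi a=\sigma^r(a)\xi\ ,\qquad a\xi^*=\xi^*\sigma^r(a)\ ,\qquad\sigma(\xi)=\theta(r,1)\xi\qquad(\xi\in H^r)\ .
\end{equation}
Each $g\in\ud$ extends from $H$ to an automorphism $\wa g$ of $\mO_d$, which commutes with $\sigma$ and fixes every $\theta(p)$. For a closed group $G\subseteq\ud$ we denote by $(\hrs)_G$ and $\mO_G$ the sets of $G$-invariant elements. By averaging, $\mO_G$ is the closed span of the $(\hrs)_G$.

We abbreviate $K:=\sud$, $\aok:={\rm span}_{r,s}(\hrs)_K$ and $m(a):=\int_K\wa g(a)\,dg$. Fix a totally antisymmetric unit vector $S=\sum_LS_L\psi_L\in H^d$. It is $K$-invariant, $SS^*=\theta(e)$, and $S^*\sigma(S)=\lambda$. Indeed, $S^*\sigma(S)$ lies in $(H,H)_K=\bC1$ and has trace $\sum_L\overline{S_{l_1\ldots l_d}}\,S_{l_2\ldots l_dl_1}=(-1)^{d-1}$.

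Schur--Weyl duality (\cite{Wey}) states that $(H^s,H^s)_K=\theta(\bC\bP_s)$. The centre of $K$ forces $(\hrs)_K=0$ unless $d$ divides $s-r$. Writing $y=(yS^{*k})S^k$, we get
\begin{equation}
\label{sw}
(\hrs)_K=\theta(\bC\bP_s)\,S^k\qquad(s=r+kd,\ k\geq0)\ .
\end{equation}

\subsection{Bundles and dual actions.}
\label{bundles}

If $C(X)$ is a unital central subalgebra of a \sC algebra $\mC$, the fibre $\mC_x$ is the (nonzero) quotient of $\mC$ by the closed ideal generated by the functions vanishing at $x$. The images $b_x$ of $b\in\mC$ satisfy (\cite{Bla})
\begin{equation}
\label{norms}
\|b_x\|=\inf\{\|fb\|:f\in C(X),\ f(x)=1\}\ ,\qquad\|b\|=\sup_x\|b_x\|\ .
\end{equation}
One calls $\mC$ a {\em continuous bundle} if every function $x\mapsto\|b_x\|$ is continuous.

Let $\mE\to X$ be a Hermitian vector bundle of rank $d$. Its Cuntz--Pimsner algebra $\mO_\mE$ (see \cite{Vas1}) is generated by the spaces $(\ers)$ of bundle maps between tensor powers, with $y$ identified with $y\otimes1$. It contains the permutations $\theta_\mE(p)$, and has an endomorphism $\sigma_\mE(y):=1\otimes y$. Given a unitary $\mE_x\to H$, evaluation at $x$ is a morphism $\eta_x:\mO_\mE\to\mO_d$ which identifies the fibre with $\mO_d$ and carries $\sigma_\mE,\theta_\mE$ to $\sigma,\theta$.

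Let $\mSUE$ be the group of unitaries of $(\mE,\mE)$ with determinant $1$. The spaces $(\ers)_\mSUE$ of invariant maps form a tensor \sC category $\wa\mSUE$, and generate a subalgebra $\mO_\mSUE\subset\mO_\mE$. A {\em dual action} is an injective tensor *-functor $\wa\mSUE\to\wa\rho$ taking $\mE$ to $\rho$. Since $y\otimes y'=y\sigma_\mE^r(y')$ for $y\in(\ers)$, one is defined by any monomorphism $\mu:\mO_\mSUE\to\mA$ with $\mu\circ\sigma_\mE=\rho\circ\mu$ and $\mu((\ers)_\mSUE)\subseteq(\rhors)$.

\section{Dilations of Dual Actions.}
\label{sec_dil}

From now on $\rho$ is weakly special, of class $d\oplus c_1(\rho)$.

\subsection{Basic properties of the fibres.}

The spaces $T_{r,s}=(\rhors)_\eps$ satisfy
\begin{equation}
\label{cat}
T_{s,n}T_{r,s}\subseteq T_{r,n}\ ,\quad T_{r,s}^*=T_{s,r}\ ,\quad
\eps(\bP_r)\subset T_{r,r}\ ,\quad T_{r,s}\subseteq T_{r+1,s+1}\ .
\end{equation}
The first two relations are immediate. The third holds because the cycle defining $\eps(r,1)$ conjugates $p\in\bP_r$ to $\bS p$. The fourth follows from $\eps(s+1,1)=\eps(s,1)\rho^s(\eps)$ and $\rho^s(\eps)t=t\rho^r(\eps)$. So these spaces span a dense *-subalgebra of $\soro$, which is $\rho$-stable by the definition of $(\rhors)_\eps$.

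{\em Until the end of Section \ref{sec_frames} we fix $x\in X$ and work in $\mB:=(\soro)_x$.} As $\rho$ fixes $C(X)$, it descends to $\mB$. We keep the symbols $\rho,\eps$, and use $T_{r,s}$ for the image of $(\rhors)_\eps$ in $\mB$. Then (\ref{cat}) still holds, and $T_{0,0}=\bC1$. Let $R\in T_{0,d}$ be the image of an element of $\mR$ having length one at $x$. We have
\begin{equation}
\label{special}
\begin{array}{c}
Rb=\rho^d(b)R\quad(b\in\mB)\ ,\qquad\rho(R)=\eps(d,1)R\ ,\\[3pt]
R^*R=1\ ,\qquad RR^*=\eps(e)\ ,\qquad R^*\rho(R)=\lambda\ .
\end{array}
\end{equation}
For the fourth relation, note that the nonzero projection $RR^*$ is a scalar multiple of the projection $\eps(e)$. The same relations hold for $(\mO_d,\sigma,\theta,S)$.

\subsection{The algebraic dual action.}

\begin{lem}
\label{mu}
There is a morphism $\nu:\aok\to\mB$ with $\nu(\theta(p))=\eps(p)$ and $\nu(S)=R$. It satisfies $\nu\circ\sigma=\rho\circ\nu$ and $\nu((\hrs)_K)\subseteq T_{r,s}$.
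\end{lem}

\begin{proof}
{\em Step 1: $\eps$ and $\theta$ have the same kernel in $\bC\bP_\infty$.} The unital positive map $\Phi(b):=R^*\rho^{d-1}(b)R$ satisfies $\Phi(\rho(a)b\rho(c))=a\Phi(b)c$. It is faithful: if $\Phi(b^*b)=0$, then $\rho^{d-1}(b)R=0$, hence $0=R^*\rho^d(b)\rho(R)=\lambda b$. Moreover $\Phi(\eps)=d^{-1}$, because
\[
\lambda=R^*\eps(d,1)R=R^*\eps(d-1,1)\rho^{d-1}(\eps)R=(-1)^{d-1}\Phi(\eps)\ .
\]
Each $p\in\bP_n$ has the form $\bS q$ or $\bS q\,(1\,2)\,\bS q'$ with $q,q'\in\bP_{n-1}$, and accordingly $\Phi(\eps(p))$ equals $\eps(q)$ or $d^{-1}\eps(qq')$. By induction, $\Phi^n(\eps(p))$ is a scalar depending only on $p$ and $d$. For $z\in\bC\bP_n$, the condition $\eps(z)=0$ is equivalent to $\Phi^n(\eps(z^*z))=0$, so it depends only on $z$ and $d$. Since all this applies to $(\mO_d,\sigma,\theta,S)$ as well, the claim follows.

{\em Step 2.} By (\ref{sw}), the *-algebra $\aok$ is generated by $S$ and the $\theta(p)$. We must show that a *-polynomial $Q$ with $Q(\theta,S)=0$ has $Q(\eps,R)=0$. The rules
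\[
R\,\eps(z)=\eps(\bS^dz)R\ ,\qquad\eps(z)R^*=R^*\eps(\bS^dz)\ ,\qquad RR^*=\eps(e)
\]
reduce $Q(\eps,R)$ to a sum of terms $R^{*k}\eps(z)R^l$, $z\in\bC\bP_\infty$. Using $\eps(z)=R^*\eps(\bS^dz)R$, we merge terms until the integers $l-k$ are distinct. The same steps reduce $Q(\theta,S)$ to the sum of the corresponding terms $S^{*k}\theta(z)S^l$. These lie in different eigenspaces of the action of $\bT\subset\ud$, so each of them vanishes. Now $R^kR^{*k}=\eps(e_k)$ and $S^kS^{*k}=\theta(e_k)$, where $e_k:=\prod_{j=0}^{k-1}\bS^{jd}e$. Hence $\theta(e_kze_l)=0$, and Step 1 gives
\[
R^{*k}\eps(z)R^l=R^{*k}\eps(e_kze_l)R^l=0\ .
\]
So $\nu$ exists. The relation $\nu\circ\sigma=\rho\circ\nu$ holds on the generators, and the last assertion follows from (\ref{sw}) and (\ref{cat}).
\end{proof}

Step 1 also shows that the integer $d$ of Def.\ref{def_ws} is the rank of the symmetry in the sense of \cite{Vas2}. The next lemma reduces arbitrary arrows to arrows with source $\iota$.

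\begin{lem}
\label{frob}
Given $r,s\geq0$, there are $y\in(H^{s+rd},H^s)_K$ and $w\in(H^0,H^{rd})_K$ such that
\[
a=y\,a\,w\quad(a\in(\hrs))\ ,\qquad t=\nu(y)\,t\,\nu(w)\quad(t\in T_{r,s})\ .
\]
Here $aw\in H^n$ and $t\nu(w)\in T_{0,n}$, where $n:=s+r(d-1)$.
\end{lem}

\begin{proof}
For $r=0$ take $y=w=1$. For $r\geq1$, we have $t\rho^{r-1}(R)\in T_{r-1,s+d-1}$ and
\begin{equation}
\label{bend}
\rho^s(R^*)\,t\,\rho^{r-1}(R)=t\,\rho^{r-1}(\rho(R^*)R)=\lambda t\ ,
\end{equation}
and likewise for $a,\sigma,S$. So if $y',w'$ work for $(r-1,s+d-1)$, then $y:=\lambda^{-1}\sigma^s(S^*)y'$ and $w:=\sigma^{r-1}(S)w'$ work for $(r,s)$.
\end{proof}

\subsection{The dilation.}

\begin{prop}
\label{dilation}
There are a Hilbert space $\mH$, a unital inclusion $\mO_d\subset B(\mH)$ and a faithful representation $\pi:\mB\to B(\mH)$ such that
\[
\psi\,\pi(b)=\pi(\rho(b))\,\psi\ ,\qquad\pi(\nu(y))=y\qquad(\psi\in H,\ b\in\mB,\ y\in\aok)\ .
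\]
\end{prop}

\begin{proof}
Let $\mB$ act faithfully and unitally on a Hilbert space $\mH_0$. On the algebraic tensor product $\aod\odot\mH_0$, consider the form
\[
\langle a\otimes h,a'\otimes h'\rangle:=\langle h,\nu(m(a^*a'))h'\rangle\ .
\]
It is positive. Indeed, any vector can be written $\sum_ia_i\otimes h_i$ with $a_i\in(H^{r_i},H^s)$ for a common $s$. The matrix $[m(a_i^*a_j)]$ is a positive $K$-invariant operator on $\bigoplus_iH^{r_i}$, so its square root has entries in $\aok$, and therefore $[\nu(m(a_i^*a_j))]\geq0$.

Let $\mH$ be the Hausdorff completion. Left multiplication is a *-representation of $\aod$ in which the $\psi_i$ are isometries, so it extends to a representation of $\mO_d$ on $\mH$, faithful by simplicity. We identify $\mH_0$ with $1\otimes\mH_0$. For $y\in\aok$ and $h\in\mH_0$ we have $yh=\nu(y)h$, because $m(a^*y)=m(a^*)y$. Hence
\begin{equation}
\label{act_y}
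y\,\xi^*h=\xi^*\sigma^r(y)h=\xi^*\rho^r(\nu(y))h\qquad(\xi\in H^r)\ .
\end{equation}
Let $\mV$ be the span of the vectors $\xi^*h$, with $\xi\in H^r$, $r\geq0$, $h\in\mH_0$. It is stable under each $\psi_i^*$, and under $\aok$ by (\ref{act_y}). It is also stable under $\psi_i$: the identity $S^*\psi_i^*S=\psi_i^*\sigma(S^*)S=\lambda\psi_i^*$ gives $\psi_i=\lambda^{-1}(\psi_i^*S)^*S$, with $\psi_i^*S\in H^{d-1}$. Since $\mV\supseteq\mH_0$, it follows that $\mV$ is dense in $\mH$.

We extend (\ref{act_y}) to all $b\in\mB$ by setting
\[
\pi(b)\sum_i\xi_i^*h_i:=\sum_i\xi_i^*\rho^{r_i}(b)h_i\qquad(\xi_i\in H^{r_i},\ h_i\in\mH_0)\ .
\]
To justify this, put ${\bf h}:=(h_i)$ and $M:=[\nu(m(\xi_i\xi_j^*))]\geq0$, so that
\[
\Big\langle\sum_i\xi_i^*h_i,\sum_j\xi_j^*h_j'\Big\rangle=\langle{\bf h},M{\bf h}'\rangle\ .
\]
The entry $M_{ij}$ intertwines $\rho^{r_j}$ with $\rho^{r_i}$. Thus $M$ commutes with $\Delta(b):={\rm diag}(\rho^{r_i}(b))$, and
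\[
\|M^{1/2}\Delta(b){\bf h}\|\leq\|b\|\,\|M^{1/2}{\bf h}\|\ ,\qquad
\langle\Delta(b){\bf h},M{\bf h}'\rangle=\langle{\bf h},M\Delta(b^*){\bf h}'\rangle\ .
\]
So $\pi(b)$ is well defined and bounded, with adjoint $\pi(b^*)$. Clearly $\pi$ is linear and multiplicative, and it is faithful because $\pi(b)h=bh$ on $\mH_0$. By (\ref{act_y}), $\pi(\nu(y))=y$. Finally,
\[
\pi(b)\psi^*\xi^*h=\psi^*\xi^*\rho^{r+1}(b)h=\psi^*\pi(\rho(b))\xi^*h\qquad(\xi\in H^r)\ ,
\]
and taking adjoints gives the remaining relation.
\end{proof}

\section{Frames, and Duality.}
\label{sec_frames}

\subsection{Existence of frames.}

\begin{defn}
A {\bf frame} of $\mB$, or of $\soro$, is a morphism $\phi$ from that algebra to $\mO_d$ with $\phi\circ\rho=\sigma\circ\phi$ and $\phi(\eps)=\theta$. We denote by $\Omega_R$ the set of frames of $\mB$ with $\phi(R)=S$.
\end{defn}

Since the shifts of $(1\,2)$ generate $\bP_\infty$, every frame takes $\eps(p)$ to $\theta(p)$. Thus $\phi\circ\nu={\rm id}$ for $\phi\in\Omega_R$.

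\begin{lem}
\label{central}
Let $\mD$ be a \sC algebra generated by a unital copy of $\mO_d$ and by the range of a morphism $\pi:\mB\to\mD$. Suppose that $\pi(\eps)=\theta$ and $\psi\pi(b)=\pi(\rho(b))\psi$ for $\psi\in H$, $b\in\mB$. Then, for $t\in T_{r,s}$,
\[
\pi(t)=\sum_{|L|=s,\,|N|=r}\psi_L\,c_{LN}\,\psi_N^*\ ,\qquad\mbox{with $c_{LN}:=\psi_L^*\pi(t)\psi_N$ central in $\mD$}\ .
\]
\end{lem}

\begin{proof}
Only centrality needs a proof. The formula for $\sigma$ makes sense on $\mD$, where (\ref{inner}) holds and $\sigma\circ\pi=\pi\circ\rho$. For $c:=c_{LN}$ we find
\[
c\,\pi(b)=\psi_L^*\pi(t\rho^r(b))\psi_N=\psi_L^*\pi(\rho^s(b)t)\psi_N=\pi(b)\,c\ ,
\]
\[
\sigma(c)=\psi_L^*\,\pi\big(\eps(s,1)^*\rho(t)\eps(r,1)\big)\,\psi_N=c\ .
\]
By (\ref{inner}), the second line says that $c$ commutes with every $\psi_i$ and $\psi_i^*$.
\end{proof}

Taking $\mD=\mO_d$, whose centre is trivial, we see that every frame maps $T_{r,s}$ into $(\hrs)$. The lemma and this consequence hold for $\soro$ and $(\rhors)_\eps$ with the same proof. It follows that {\em the frames of either algebra form a compact Hausdorff space} for pointwise norm convergence. Indeed, for each $t\in T_{r,s}$ the value $\phi(t)$ stays in a fixed ball of the finite-dimensional space $(\hrs)$. By Tychonoff's theorem, a net of frames has a subnet converging on all such $t$, hence everywhere, and the limit is a frame. In particular $\Omega_R$ is compact, and $K$ acts continuously on it by $\phi\mapsto\wa g\circ\phi$.

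\begin{lem}
\label{enough}
For each nonzero $b\in\mB$ there is $\phi\in\Omega_R$ with $\phi(b)\neq0$.
\end{lem}

\begin{proof}
Let $\mD$ be generated by $\mO_d$ and $\pi(\mB)$, as in Prop.\ref{dilation}. Choose an irreducible representation $\tau$ of $\mD$ with $\tau(\pi(b))\neq0$. It is scalar on the centre, so $\tau(\pi(\mB))\subseteq\tau(\mO_d)$ by Lemma \ref{central}. As $\mO_d$ is simple, we may take $\phi:=(\tau|_{\mO_d})^{-1}\circ\tau\circ\pi$.
\end{proof}

\subsection{The group of a fibre.}

\begin{prop}
\label{orbit}
The group $K$ acts transitively on $\Omega_R$. If $\phi\in\Omega_R$ has stabilizer $G$, then $\phi(T_{r,s})=(\hrs)_G$ for all $r,s$, and $\phi$ is an isomorphism from $\mB$ onto $\mO_G$.
\end{prop}

\begin{proof}
Let $\mF\subseteq C(\Omega_R)$ be the span of the functions
\[
f_{\xi,t}(\phi):=\xi^*\phi(t)\qquad(\xi\in H^n,\ t\in T_{0,n},\ n\geq0)\ .
\]
It is a unital algebra, since $f_{\xi,t}f_{\xi',t'}=f_{\xi\xi',tt'}$. For $t\in T_{r,s}$, Lemma \ref{frob} gives $\phi(t)=y\,\phi(t\nu(w))$, so every matrix coefficient of $\phi\mapsto\phi(t)$ belongs to $\mF$. Hence $\mF$ separates points and contains $\overline{f_{\xi,t}}:\phi\mapsto\phi(t^*)\xi$. By the Stone--Weierstrass theorem, $\mF$ is dense in $C(\Omega_R)$.

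{\em Transitivity.} The average
\[
\int_Kf_{\xi,t}(\wa g\circ\phi)\,dg=m(\xi)^*\phi(t)=\phi\big(\nu(m(\xi))^*t\big)
\]
does not depend on $\phi$, because $\nu(m(\xi))^*t\in T_{0,0}=\bC1$. By density, every continuous function on $\Omega_R$ has constant average. Two distinct orbits would be disjoint compact sets, and a function equal to $0$ on one and to $1$ on the other would contradict this. So there is one orbit. In particular all $\phi\in\Omega_R$ have the same kernel, which is zero by Lemma \ref{enough}.

{\em The range.} Fix $\phi$, with stabilizer $G$. Clearly $\phi(T_{r,s})\subseteq(\hrs)_G$. Let $v\in H^n$ be $G$-invariant and orthogonal to $\phi(T_{0,n})$. Then $F(\wa g\circ\phi):=v^*\wa g(v)$ is a continuous function on $\Omega_R\simeq K/G$. For $\xi\in H^k$ and $t\in T_{0,k}$,
\begin{align*}
\int_K(\overline F f_{\xi,t})(\wa g\circ\phi)\,dg
&=\int_K\wa g(v)^*\,v\xi^*\,\wa g(\phi(t))\,dg\\
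&=v^*m(v\xi^*)\phi(t)=v^*\phi\big(\nu(m(v\xi^*))\,t\big)=0\ ,
\end{align*}
because $\nu(m(v\xi^*))t\in T_{0,n}$. By density $F=0$, so $v^*v=F(\phi)=0$. This proves $\phi(T_{0,n})=(H^0,H^n)_G$.

Now let $a\in(\hrs)_G$, and take $y,w,n$ from Lemma \ref{frob}. The vector $aw\in H^n$ is $G$-invariant, so $aw=\phi(t)$ with $t\in T_{0,n}\subseteq T_{r,s+rd}$. Then $a=yaw=\phi(\nu(y)t)\in\phi(T_{r,s})$. Passing to closed spans, $\phi(\mB)=\mO_G$.
\end{proof}

\begin{prop}
\label{unique}
Let $\phi,G$ be as above. Every frame $\phi'$ of $\mB$ equals $\wa u\circ\phi$ for some $u\in\ud$, and so is isometric. If $\phi'(\mB)=\mO_{G'}$ for a closed group $G'\subseteq K$, then $G'$ is conjugate to $G$ in $K$.
\end{prop}

\begin{proof}
The unit vector $\phi'(R)\in H^d$ is totally antisymmetric, hence equals $z^dS$ for some $z\in\bT$. Then $\wa z^{\,-1}\circ\phi'\in\Omega_R$, so $\phi'=\wa{zg}\circ\phi$ with $g\in K$. As $z$ is central in $\ud$, we get $\phi'(\mB)=\mO_{gGg^{-1}}$.

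It remains to see that the subalgebra $\mO_{G'}\subseteq\mO_d$ determines $G'$. On $(\hrs)$, with the Hilbert--Schmidt scalar product, $\int_{G'}\wa h\,dh$ is the orthogonal projection onto $\mO_{G'}\cap(\hrs)$. As $r,s$ vary, the entries of these projections are the Haar integrals of all monomials in the $h_{ij}$ and $\overline{h_{ij}}$. By Stone--Weierstrass they determine the Haar measure of $G'$ as a measure on $K$, and hence its support $G'$.
\end{proof}

\section{The bundle of a weakly special endomorphism.}
\label{sec_main}

\subsection{The main result.}

We first record the analogue of (\ref{sw}) for a rank $d$ vector bundle $\mE\to X$. Let $\Lambda\subset(\mE^0,\mE^d)_\mSUE$ be the module of totally antisymmetric sections of $\mE^d$, that is, of sections of the determinant line bundle.

\begin{lem}
\label{span}
The space $(\ers)_\mSUE$ is zero unless $d$ divides $s-r$. For $s=r+kd$, $k\geq0$, it is spanned by the products $f\,\theta_\mE(p)\,\ell_1\cdots\ell_k$, with $f\in C(X)$, $p\in\bP_s$, $\ell_j\in\Lambda$.
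\end{lem}

\begin{proof}
The first assertion holds because $\mSUE$ contains the $d$-th roots of unity. A special unitary of $\mE_x$ has the form $\exp(ih)$ with $h$ selfadjoint and traceless, and $h$ extends to a selfadjoint traceless element of $(\mE,\mE)$. So evaluation maps $\mSUE$ onto the special unitary group of $\mE_x$, and $\eta_x((\ers)_\mSUE)\subseteq(\hrs)_K$.

Choose permutations $p_j$ such that the $\theta(p_j)$ form a basis of $(H^s,H^s)_K$. Each $y\in(\mE^s,\mE^s)_\mSUE$ is then, pointwise, a sum $\sum_jf_j\theta_\mE(p_j)$. The $f_j$ are continuous, since the $\theta_\mE(p_j)$ are linearly independent at every point. This settles $k=0$. In general, a partition of unity gives finitely many $\ell_i\in\Lambda$ with $\sum_i\ell_i^*\ell_i=1$. With $\ell_I:=\ell_{i_1}\cdots\ell_{i_k}$ we have $y=\sum_I(y\ell_I^*)\ell_I$, and $y\ell_I^*\in(\mE^s,\mE^s)_\mSUE$.
\end{proof}

\begin{thm}[{\cite[Thm.5.1]{Vas2}}]
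\label{main}
Suppose that the endomorphism $\rho$ of the unital \sC algebra $\mA$ is weakly special, of class $d\oplus c_1(\rho)$.
\begin{enumerate}
\item For each $x\in X$ there are a compact Lie group $G^x\subseteq\sud$ and an isomorphism $(\soro)_x\simeq\mO_{G^x}$ carrying $\rho,\eps$ to $\sigma,\theta$. This property determines $G^x$ up to conjugacy in $\sud$. The image of $(\rhors)_\eps$ is $(\hrs)_{G^x}$.
\item $\soro$ is a continuous bundle of \sC algebras over $X$.
\item Each vector bundle $\mE\to X$ of rank $d$ with $c_1(\mE)=c_1(\rho)$ admits a dual action $\mu:\wa\mSUE\to\wa\rho$, induced by an inclusion $\mO_\mSUE\hookrightarrow\soro$ of \sC algebra bundles.
\end{enumerate}
\end{thm}

\begin{proof}
1. Apply Prop.\ref{orbit} and Prop.\ref{unique}. The set $\Omega_R$ is nonempty by Lemma \ref{enough}, and the stabilizer $G^x$ is a Lie group because it is closed in $\sud$.

2. Let $\Omega$ be the compact space of frames of $\soro$. Each $\phi\in\Omega$ maps $C(X)$ into $(H^0,H^0)=\bC1$, so it restricts to evaluation at a point $q(\phi)$. The map $q:\Omega\to X$ is continuous, and $q^{-1}(x)$ is identified with the set of frames of $(\soro)_x$. Hence $q$ is surjective, and by compactness it is a quotient map. By Prop.\ref{unique},
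\[
\|b_{q(\phi)}\|=\|\phi(b)\|\qquad(b\in\soro,\ \phi\in\Omega)\ .
\]
The right-hand side is continuous in $\phi$, so $x\mapsto\|b_x\|$ is continuous.

3. Line bundles over $X$ are classified by their Chern class, and $\mE$ has the same first Chern class as its determinant. So there is an isomorphism $\beta:\Lambda\to\mR$ of $C(X)$-modules. Dividing by its pointwise norm, we may assume that it preserves scalar products.

For each $x$ choose an evaluation $\eta_x:\mO_\mE\to\mO_d$, a frame $\phi_x\in q^{-1}(x)$, and $\ell_0\in\Lambda$ of length one at $x$. Both $\eta_x(\ell_0)$ and $\phi_x(\beta\ell_0)$ are unit vectors in $\bC S$. Replacing $\phi_x$ by a suitable $\wa z\circ\phi_x$, $z\in\bT$, we make them equal. Since $\ell\,(\ell_0^*\ell_0)=\ell_0\,(\ell_0^*\ell)$, we then have $\eta_x(\ell)=\phi_x(\beta\ell)$ for all $\ell\in\Lambda$. These choices need not be continuous in $x$.

By (\ref{norms}), the morphisms
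\[
\eta:=(\eta_x)_x:\mO_\mE\to\ell^\infty(X,\mO_d)\ ,\qquad
\phi:=(\phi_x)_x:\soro\to\ell^\infty(X,\mO_d)
\]
are isometric. They carry $\sigma_\mE$ and $\rho$ to the pointwise action of $\sigma$, and
\[
\eta(f)=\phi(f)\ ,\qquad\eta(\theta_\mE(p))=\phi(\eps(p))\ ,\qquad\eta(\ell)=\phi(\beta\ell)
\]
for $f\in C(X)$, $p\in\bP_\infty$, $\ell\in\Lambda$. Lemma \ref{span} and (\ref{cat}) give $\eta((\ers)_\mSUE)\subseteq\phi((\rhors)_\eps)$ for $s\geq r$, and the case $s<r$ follows by taking adjoints. Thus
\[
\mu:=\phi^{-1}\circ\eta\ :\ \mO_\mSUE\longrightarrow\soro
\]
is a $C(X)$-linear monomorphism with $\mu\circ\sigma_\mE=\rho\circ\mu$ and $\mu((\ers)_\mSUE)\subseteq(\rhors)_\eps$. It defines a dual action by \S\ref{bundles}, and it is isometric on each fibre by the first formula of (\ref{norms}).
\end{proof}

\subsection{Final Remarks.}

In \cite{Vas2} the fibre is identified with $\mO_{G^x}$ by evaluating intertwiners at a point of the spectrum of the centre of a crossed product. That identification preserves the endomorphism and the symmetry, so by Prop.\ref{unique} the groups obtained there are conjugate to ours.

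Uniqueness of $G^x$ has to refer to the pair $(\rho,\eps)$, as it does explicitly in \cite[\S 1]{Vas4}, because the \sC algebra alone does not determine the group. Here is a variant of an example of Choi and Latr\'emoli\`ere (\cite{CL}). Let $G:=\{1,{\rm diag}(1,1,-1,-1)\}\subset{\mathbb{SU}}(4)$, and let $U\in(H,H)$ be the selfadjoint unitary exchanging $\psi_1$ with $\psi_3$ and $\psi_2$ with $\psi_4$. The generator of $G$ takes $U$ to $-U$. The elements
\[
\psi_1\ ,\quad\psi_2\ ,\quad U\psi_1U=\psi_3U\ ,\quad U\psi_2U=\psi_4U
\]
are $G$-invariant and satisfy the Cuntz relations. They generate an algebra $\mC\simeq\mO_4$ with $U\mC U=\mC$. Then $\mC+\mC U$ is a dense *-subalgebra of $\mO_4$, and averaging over $G$ gives $\mO_G=\mC$. So $G$ and the trivial group have isomorphic fixed-point algebras.

\begin{thebibliography}{99}

\bibitem{Arv} W. Arveson: Subalgebras of \sC algebras, Acta Math. 123 (1969).

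\bibitem{Bla} E. Blanchard: D\'eformations de \sC alg\`ebres de Hopf, Bull. Soc. Math. France 124 (1996).

\bibitem{CL} M.-D. Choi, F. Latr\'emoli\`ere: Symmetry in the Cuntz algebra on two generators, arXiv:1010.5842.

\bibitem{Cun} J. Cuntz: Simple \sC algebras generated by isometries, Comm. Math. Phys. 57 (1977).

\bibitem{Del} P. Deligne: Cat\'egories tannakiennes, in: The Grothendieck Festschrift II, Birkh\"auser (1990).

\bibitem{DHR} S. Doplicher, R. Haag, J.E. Roberts: Local observables and particle statistics I, Comm. Math. Phys. 23 (1971).

\bibitem{DR87} S. Doplicher, J.E. Roberts: Duals of compact Lie groups realized in the Cuntz algebras and their actions on \sC algebras, J. Funct. Anal. 74 (1987).

\bibitem{DR89A} S. Doplicher, J.E. Roberts: Endomorphisms of \sC algebras, cross products and duality for compact groups, Ann. of Math. 130 (1989).

\bibitem{DR89} S. Doplicher, J.E. Roberts: A new duality theory for compact groups, Invent. Math. 98 (1989).

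\bibitem{Mug} M. M\"uger: Abstract duality theory for symmetric tensor *-categories, appendix to H. Halvorson, Algebraic quantum field theory, arXiv:math-ph/0602036.

\bibitem{PR} C. Pinzari, J.E. Roberts: A duality theorem for ergodic actions of compact quantum groups on \sC algebras, arXiv:math/0607188.

\bibitem{Sti} W.F. Stinespring: Positive functions on \sC algebras, Proc. Amer. Math. Soc. 6 (1955).

\bibitem{Vas1} E. Vasselli: Crossed products by endomorphisms, vector bundles and group duality, arXiv:math/0301214.

\bibitem{Vas2} E. Vasselli: Crossed products by endomorphisms, vector bundles and group duality, II, arXiv:math/0412451.

\bibitem{Vas3} E. Vasselli: Bundles of \sC categories, arXiv:math/0510594.

\bibitem{Vas4} E. Vasselli: Bundles of \sC categories, II: \sC dynamical systems and Dixmier--Douady invariants, arXiv:0806.2520.

\bibitem{Wey} H. Weyl: The Classical Groups, Princeton University Press (1939).

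\bibitem{Zit} P.A. Zito: 2-\sC categories with non-simple units, arXiv:math/0509266.

\end{thebibliography}

\end{document}
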